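\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Large acute sets contain almost right angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Danzer and Gr\"unbaum, a subset of $\R^d$ without obtuse angles has at most $2^d$ points. Erd\H os and F\"uredi conjectured that the base $2$ drops once all angles are at most $\frac\pi2-\delta$, and Kupavskii and Zakharov proved this with the base $2-\delta^2$.

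We show that the drop is far larger than any power of $\delta$: the base is at most $2-\exp(-C(\log\log\frac1\delta)^2)$. Equivalently, in high dimension any $(2-\eps)^d$ points determine an angle greater than $\frac\pi2-\exp(-\exp(c\sqrt{\log(1/\eps)}))$. As a consequence, acute sets of nearly maximum size cannot be realized on an integer grid of polynomial, or even quasi-polynomial, side length. The proof uses the recent solution of Bourgain's slicing problem.
\end{abstract}

\section{Introduction}

We call a set $X\subset\R^d$ {\it acute} if all angles formed by three of its points are less than $\frac\pi2$, and {\it non-obtuse} if they are all at most $\frac\pi2$. Danzer and Gr\"unbaum \cite{DG} proved in 1962 that a non-obtuse set has at most $2^d$ points. Their argument is a volume count: if $P=\conv X$, then the bodies $\frac{x+P}2$, $x\in X$, lie in $P$ and have disjoint interiors.

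Forbidding right angles costs surprisingly little. Let $f(d)$ be the largest size of an acute set in $\R^d$. Erd\H os and F\"uredi \cite{EF} showed that $f(d)$ is exponential in $d$. The base of the exponent was raised by Harangi \cite{H} and by Zakharov \cite{Z}, and then Gerencs\'er and Harangi \cite{GH} proved that $f(d)\ge 2^{d-1}+1$. Very recently they also obtained the upper bound $f(d)\le\big(1-\frac{c}{d\log(d+1)}\big)2^d$, see \cite{GH2}.

The sets of \cite{GH} have angles extremely close to $\frac\pi2$. The following quantity from \cite{KZ} measures how far this is unavoidable.

\begin{defi}
Let $f(d,\alpha)$ be the maximum size of a subset of $\R^d$ all of whose angles are less than $\alpha$, and let $F(\alpha)=\limsup_{d\to\infty}f(d,\alpha)^{1/d}$.
\end{defi}

We have $F(\frac\pi2)=2$, and Erd\H os and F\"uredi \cite[Conjecture 3.5]{EF} conjectured that $F(\alpha)<2$ for $\alpha<\frac\pi2$. Kupavskii and Zakharov \cite{KZ} confirmed this by proving that
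\begin{equation}\label{kz}
F\big(\tfrac\pi2-\delta\big)\le 2-\delta^2
\end{equation}
for small $\delta>0$. They also showed that the limit of $F(\frac\pi2-\delta)$ as $\delta\to0^+$ is at least $\sqrt2$, and asked whether it equals $2$. We know of no improvement of \eqref{kz} in the literature.

The proof of \eqref{kz} uses the margin $\delta$ to enlarge the bodies in the Danzer--Gr\"unbaum packing, and so its gain is polynomial in $\delta$. One may ask if this is the true behaviour.

\begin{question}
Is there a constant $a>0$ such that $F(\frac\pi2-\delta)\ge 2-\delta^a$ for all small $\delta$? In other words, can $(2-\eps)^d$ points keep an angular margin that is polynomial in $\eps$?
\end{question}

We show that the answer is no, and that $\delta$ in \eqref{kz} can almost be replaced by a power of $1/\log\frac1\delta$. All logarithms are natural, and we do not optimize constants.

\begin{theorem}\label{t1}
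For all sufficiently small $\delta>0$,
$$F\big(\tfrac\pi2-\delta\big)\le 2-\exp\Big(-10^4\big(\log\log\tfrac1\delta\big)^2\Big).$$
\end{theorem}

Theorem \ref{t1} does not decide the value of the limit above, and we do not claim that its rate is optimal. Since $2e^{-\eps}\le2-\eps$ for small $\eps$, it follows at once from the next statement, in which $\eps$ may depend on $d$.

\begin{theorem}\label{t2}
There is an absolute constant $\eps_0>0$ such that, whenever $\frac{10}d\le\eps\le\eps_0$, every set of at least $2^de^{-\eps d}$ points in $\R^d$ determines an angle greater than
$$\frac\pi2-\exp\Big(-\exp\Big(\tfrac1{100}\sqrt{\log(1/\eps)}\Big)\Big).$$
\end{theorem}

For example, fix $a\in(0,1)$ and take $\eps=d^{-a}$ with $d$ large. Then every acute set with at least $2^{d-d^{1-a}}$ points has an angle within $\exp(-\exp(\frac1{100}\sqrt{a\log d}))$ of $\frac\pi2$. In an acute subset of $\{0,\ldots,M\}^d$, all cosines are at least $1/(dM^2)$. So an acute set of this size fits in such a grid only if $\log M\ge\frac13\exp(\frac1{100}\sqrt{a\log d})$, which exceeds every power of $\log d$. This applies in particular to all acute sets of maximum size.

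The idea of the proof is to find an almost exact parallelogram in $X$. Suppose that every point $x$ of a large set $Y\subset X$ has a partner $x+w_x\in X$, and that the vectors $w_x$ agree up to an error $r$. Then their differences are orthogonal to $Y-Y$ up to an error $2r^2$. The packing argument shows that $Y$ is wide in almost all directions. In these directions the vectors $w_x$ therefore agree much more closely than we assumed, and the few remaining directions are handled by the pigeonhole principle. Iterating this, we make $r$ decrease doubly exponentially.

The main difficulty is to start the iteration with almost $2^d$ pairs. For this we add random noise to a random point $x\in X$ and decode the result to a point $y\in X$. At a suitable noise level, $y$ is usually different from $x$, and yet it is nearly independent of the noise. Guan's bound \cite{G} and the slicing theorem of Klartag and Lehec \cite{KL} then imply that $y-x$ takes few essentially different values.

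The closest earlier argument is that of \cite{GH2}, which treats sets filling all but an $O(\frac1{d\log d})$ fraction of the packing. Our Lemma \ref{slab} is a variant, for differences instead of midpoints, of the thin slab lemma \cite[Lemma 2.1]{GH2}. That paper also uses the reflected packing by the bodies $x-P$ and a second moment identity in the isotropic norm. In our setting the packing may fill only an exponentially small part of the volume.

\section{The proofs}

We write $B$ for the Euclidean unit ball, and $N(A,L)$ for the least number of translates of $L$ that cover $A$. The letters $C,c$ stand for positive absolute constants that may change from line to line. Throughout, $\eps$ is sufficiently small, $\eps d\ge10$, and
$$\delta=\exp\Big(-\exp\Big(\tfrac1{100}\sqrt{\log(1/\eps)}\Big)\Big),\qquad k=\big\lceil10\log\tfrac1\delta\big\rceil,\qquad\gamma=\eps^{1/3},\qquad\eta=\eps^{1/200}.$$
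Note that $\delta\le\eps$ and $2^{-k}\le\delta^6$, and that $k=\eps^{-o(1)}$ as $\eps\to0$.

Suppose, contrary to Theorem \ref{t2}, that $X\subset\R^d$ is a finite set with $|X|\ge2^de^{-\eps d}$ and with all angles at most $\frac\pi2-\delta$. Scale $X$ to have diameter $1$. All its angles are at least $2\delta$, so any two sides of a triangle in $X$ have ratio at least $\sin2\delta\ge\delta$. Comparing with a diameter through at most two triangles, we see that all distances in $X$ are at least $\delta^2$. Hence
\begin{equation}\label{margin}
\langle z-x,y-x\rangle\ge\tfrac12\delta^3|y-x|\ge\delta^6\qquad\text{for all }x\in X\text{ and }y,z\in X\setminus\{x\}.
\end{equation}
Place the origin at the centroid of three points of $X$. By \eqref{margin}, for distinct $x,y\in X$ the half-space $\{p:\langle p-x,y-x\rangle\ge0\}$ contains both $X$ and $\delta^4B$. Put
$$P=\conv(X\cup\delta^4B),\qquad K=P-P.$$
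Then $\delta^4B\subset P\subset B$, and
\begin{equation}\label{width}
\langle p,w\rangle\le|w|^2\qquad\text{for all }p\in K\text{ and }w\in X-X.
\end{equation}
In particular, the bodies $x+P$, $x\in X$, have disjoint interiors. Moreover, the bodies $x+(1-\eps)P$ are pairwise disjoint, and so are the bodies $x-(1-\eps)P$.

For $Y\subset X$ we put $K_Y=\conv Y-\conv Y$. The iteration rests on three elementary lemmas.

\begin{lemma}\label{slab}
Let $Y\subset X$, $|Y|\ge2$, and for each $x\in Y$ let $w_x\ne0$ satisfy $x+w_x\in X$. Let $r$ be the diameter of $\{w_x:x\in Y\}$. Then $r\ge\delta^3$, and
$$|\langle p,w_x-w_{x'}\rangle|\le2r^2\qquad\text{for all }p\in K_Y\text{ and }x,x'\in Y.$$
\end{lemma}

\begin{proof}
Write $y=x+w_x$ and $y'=x'+w_{x'}$. Then
$$\langle x'-x,w_x\rangle+\langle y-y',w_x\rangle+\langle x-x',w_{x'}\rangle+\langle y'-y,w_{x'}\rangle=|w_x-w_{x'}|^2\le r^2.$$
By \eqref{margin}, all four terms are non-negative, and the first is at least $\delta^6$ if $x\ne x'$. Thus $r\ge\delta^3$. Also $0\le\langle x'-x,w_x\rangle\le r^2$ for all $x'\in Y$, so $|\langle p,w_x\rangle|\le r^2$ for every $p\in K_Y$ and $x\in Y$.
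\end{proof}

\begin{lemma}\label{cover}
If $L\subset M$ are convex bodies in $\R^d$ and $t>0$, then
$$N(M,t(L-L))\le e^{d/t}\,\frac{\Vol M}{\Vol L}.$$
\end{lemma}

\begin{proof}
Take a maximal family of disjoint bodies $p_i+tL$ with $p_i\in M$. They lie in $(1+t)M$, so there are at most $(1+\frac1t)^d\Vol M/\Vol L$ of them. By maximality, the sets $p_i+t(L-L)$ cover $M$.
\end{proof}

\begin{lemma}\label{hull}
If $Y\subset X$, $|Y|\ge2^de^{-\beta d}$ and $t>0$, then
$$N\big(K,\,2t(K_Y+2^{-k}K)\big)\le e^{2d/t+2k\beta d}.$$
\end{lemma}

\begin{proof}
The maps $p\mapsto\frac{y+p}2$, $y\in Y$, send $P$ to subsets of $P$ with disjoint interiors. Composing $k$ of them, we get $|Y|^k$ bodies $\sum_{i=1}^k2^{-i}y_i+2^{-k}P$ with disjoint interiors. All of them lie in
$$L=(1-2^{-k})\conv Y+2^{-k}P\subset P,$$
so $\Vol L\ge e^{-k\beta d}\Vol P$. By Lemma \ref{cover}, $N(P,t(L-L))\le e^{d/t+k\beta d}$. It remains to note that $N(K,2t(L-L))\le N(P,t(L-L))^2$ and $L-L\subset K_Y+2^{-k}K$.
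\end{proof}

The next proposition supplies the initial pairs. We first deduce Theorem \ref{t2} from it.

\begin{prop}\label{start}
There exist $\rho\in(0,4]$, a set $Y\subset X$ with $|Y|\ge|X|/2$, and non-zero vectors $w_x$, $x\in Y$, with $x+w_x\in X$, such that the following holds for $K'=K+2\rho B$.
\begin{enumerate}
\item $N(K',5tK)\le e^{d/t+\gamma d}$ for all $t\ge1$.
\item $|w_x|\le2\rho/\eps$ for all $x\in Y$.
\item $N(\{w_x:x\in Y\},\eta K')\le e^{\eta d}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $t=\eta^{-1/4}$, $J=\lfloor6\log k\rfloor$ and $\beta_j=(3k)^j/t$. Since $\log k=(\frac1{100}+o(1))\sqrt{\log(1/\eps)}$, for all $j\le J$ we have
$$\beta_j\le\eps^{-7/10000}\,\eps^{1/800}<\tfrac12.$$
We construct sets $Y=Y_0\supset Y_1\supset\ldots\supset Y_J$ with $|Y_j|\ge2^de^{-\beta_jd}$. The set $Y_0$ is large enough because $\eps d\ge10$. Let $W_j=\{w_x:x\in Y_j\}$, and let $r_j$ be the diameter of $W_j$. As $\beta_j<\frac12$, each $Y_j$ has at least two points, so $r_j\ge\delta^3$ by Lemma \ref{slab}.

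Given $Y_j$, put $\theta=\min(\eta,r_j/\rho)$. Then $N(W_j,\theta K')\le e^{\eta d}$. Indeed, for $\theta=\eta$ this is part 3 of Proposition \ref{start}, while for $\theta=r_j/\rho$ one translate suffices. Combining this with part 1 and Lemma \ref{hull}, we cover $W_j$ by at most
$$e^{(\eta+\gamma+3/t+2k\beta_j)d}\le e^{(2k+5)\beta_jd}$$
translates of $10t^2\theta(K_{Y_j}+2^{-k}K)$. Choose a translate that contains $w_x$ for the largest number of points $x\in Y_j$, and let $Y_{j+1}$ be the set of these points. Since $2k+6\le3k$, it has the required size.

Let $v=w_x-w_{x'}$ with $x,x'\in Y_{j+1}$. Then $v=20t^2\theta(p+2^{-k}p')$ for some $p\in K_{Y_j}$ and $p'\in K\subset2B$. Take the scalar product with $v$ and apply Lemma \ref{slab} to $Y_j$. Using $2^{1-k}\le\delta^3\le r_j$ and $t^2\le\theta^{-1/2}$, we get
$$|v|^2\le20t^2\theta\,(2r_j^2+2^{1-k}r_j)\le60\,\theta^{1/2}r_j^2\le\theta^{2/5}r_j^2.$$
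Therefore
\begin{equation}\label{rec}
r_{j+1}\le\min(\eta,r_j/\rho)^{1/5}\,r_j.
\end{equation}

By part 2 of Proposition \ref{start}, $r_0/\rho\le4/\eps$. As $\eta^{1/5}=\eps^{1/1000}$, inequality \eqref{rec} gives $r_{2000}/\rho\le4\eps\le\eta$. From then on, each step multiplies $\log(\rho/r_j)$ by at least $\frac65$. Since $6\log\frac65>1$ and $k$ is large,
$$\log(\rho/r_J)\ge(6/5)^{J-2000}\ge k.$$
Thus $r_J\le4e^{-k}<\delta^3$, a contradiction.
\end{proof}

It remains to prove Proposition \ref{start}. We write $H$, $h$ and $I$ for entropy, differential entropy and mutual information. A random vector is {\it isotropic} if it has mean zero and identity covariance. Recall that projections and independent sums of log-concave random vectors are log-concave. By $G$ we denote a standard Gaussian vector in $\R^d$, independent of everything else. We use the following known results.

\begin{enumerate}
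\item[(A)] (Fradelizi, Madiman and Wang \cite[Theorem 4.1]{FMW}.) If $Z$ has a log-concave density $q$ on $\R^d$ and $|\lambda|\le\frac12$, then
$$\E\exp\big(\lambda(-\log q(Z)-h(Z))\big)\le e^{(-\lambda-\log(1-\lambda))d}\le e^{\lambda^2d}.$$

\item[(B)] (Guo, Shamai and Verd\'u \cite{GSV}.) If $Z$ has a finite second moment, then the function $m(t)=\E|Z-\E[Z\mid\sqrt tZ+G]|^2$ is non-increasing, and
$$I(Z;\sqrt tZ+G)=\tfrac12\int_0^tm(s)\,ds\ge\tfrac t2\,m(t).$$

\item[(C)] (Guan \cite{G}; see also \cite[Section 2]{KL}.) If $Z$ is isotropic and log-concave in $\R^d$, then $m'(t)\ge-Cd$ for all $t>0$. Consequently,
$$\E\big|\E[Z\mid\sqrt tZ+G]\big|^2=d-m(t)\le Ctd.$$

\item[(D)] (Klartag and Lehec \cite{KL}.) If $Z$ is isotropic and log-concave in $\R^l$, then $h(Z)\ge-Cl$.

\item[(E)] (Pisier \cite{P}.) For every symmetric convex body $M\subset\R^d$ there is a centred ellipsoid $\mathcal E$ such that $N(M,t\mathcal E)\le e^{Cd/t}$ and $N(\mathcal E,tM)\le e^{Cd/t}$ for all $t\ge1$.
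\end{enumerate}

The next three lemmas are derived from these facts by standard arguments. For the comparison of axes in Lemma \ref{net}, cf.\ \cite{BKM}.

\begin{lemma}\label{dom}
Suppose that $Z_0$ has a log-concave density $q$ on $\R^d$, and that $Z$ has a density bounded by $e^{3\eps d}q$. Then $h(Z)\le h(Z_0)+4\sqrt\eps\,d$. Moreover, there is a set $A$ with $\log\Vol A\le h(Z_0)+5\sqrt\eps\,d$ and $\Pr[Z\notin A]\le e^{-\eps d}$.
\end{lemma}

\begin{proof}
Put $V=-\log q(Z)-h(Z_0)$. By (A), $\E e^{\sqrt\eps V}\le e^{4\eps d}$. The inequalities of Gibbs and Jensen give $h(Z)-h(Z_0)\le\E V\le4\sqrt\eps\,d$. For the second claim, take $A=\{q\ge e^{-h(Z_0)-5\sqrt\eps d}\}$ and apply Markov's inequality.
\end{proof}

\begin{lemma}\label{info}
Let $Z$ be isotropic and log-concave in $\R^d$, and let $\xi$ be a random variable with $I(Z;\xi)\le\kappa d$, where $\kappa>0$. Then $\E|\E[Z\mid\xi]|^2\le C\sqrt\kappa\,d$.
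\end{lemma}

\begin{proof}
Put $t=\sqrt\kappa$ and $\tilde Z=\sqrt tZ+G$. The law $\mu$ of $Z$ given $\tilde Z$ has a density equal to $e^{-t|p|^2/2}$ times a log-concave function. By the Brascamp--Lieb inequality, all exponential tilts of $\mu$ have covariance at most $t^{-1}{\rm Id}$. So the centred logarithmic Laplace transform of $\mu$ at $v$ is at most $|v|^2/(2t)$. By the variational formula for relative entropy, the means of $\mu$ and of any other law $\nu$ are then at squared distance at most $\frac2tD(\nu\|\mu)$.

Apply this to the law $\nu$ of $Z$ given $(\xi,\tilde Z)$ and take expectations:
$$\E\big|\E[Z\mid\xi,\tilde Z]-\E[Z\mid\tilde Z]\big|^2\le\tfrac2tI(Z;\xi\mid\tilde Z)\le\tfrac2tI(Z;\xi).$$
By Jensen's inequality, orthogonality and (C),
$$\E|\E[Z\mid\xi]|^2\le\E|\E[Z\mid\xi,\tilde Z]|^2\le Ctd+2\kappa d/t.\qedhere$$
\end{proof}

\begin{lemma}\label{net}
Suppose that an isotropic log-concave vector $Z$ takes values in a translate of a symmetric convex body $M\subset\R^d$. Then $N(M\cap\eta^8\sqrt dB,\ \eta M)\le e^{\eta d}$.
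\end{lemma}

\begin{proof}
Put $\sigma=\eta^2$ and $l=\lceil\sigma d\rceil$. Let $a_1\le\ldots\le a_d$ be the semi-axes of the ellipsoid $\mathcal E$ from (E), and let $\Pi$ be the orthogonal projection onto the span of the first $l$ axes. By (D), and by (E) with $t=d/l$,
$$e^{-Cl}\le e^{h(\Pi Z)}\le\Vol_l(\Pi M)\le e^{Cl}\Big(\frac dl\cdot\frac{Ca_l}{\sqrt l}\Big)^l.$$
Hence $a_l\ge c\,\sigma^{3/2}\sqrt d\ge\sigma^2\sqrt d$. If $E$ is the span of the first $l-1$ axes, then $\sigma^4\sqrt dB\subset E+\sigma^2\mathcal E$. By (E) again, the set $W=M\cap\sigma^4\sqrt dB$ is covered by at most $e^{C\sigma d}$ translates of $E+\sigma M$.

If two points of $W$ lie in the same translate, then their difference lies in
$$2M\cap(E+2\sigma M)\subset(E\cap4M)+2\sigma M.$$
The usual volume bound in $E$ gives $N(E\cap4M,\sigma M)\le(1+8/\sigma)^{\sigma d}$. Thus $N(W,3\sigma M)\le e^{C\sigma\log(1/\sigma)d}\le e^{\eta d}$. Since $3\sigma\le\eta$, we are done.
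\end{proof}

\begin{proof}[Proof of Proposition \ref{start}]
Let $x,u,b$ be independent and uniformly distributed on $X$, $P$ and $B$, respectively.

\medskip
{\it Step 1: the noise level.} For $\tau>0$ put
$$\varphi(\tau)=\tfrac1d\big(h(u+\tau b)-h(u)\big),\qquad\text{and let}\qquad\tau_j=\eps\delta^4\Big(\frac2{1-\eps}\Big)^j.$$
Since $u+\tau_0b\in(1+\eps)P$, we have $\varphi(\tau_0)\le\eps$. Since $h(u+\tau b)\ge h(\tau b)$ and $P\subset B$, we have $\varphi(\tau)\ge\log\tau$. In particular $\varphi(\tau_k)\ge1$, because $\tau_k\ge1/\delta$. So there is a smallest $j$, $0\le j<k$, with
\begin{equation}\label{jump}
\varphi(\tau_{j+1})-\varphi(\tau_j)\ge10\sqrt\eps,
\end{equation}
and it satisfies $\varphi(\tau_j)\le10k\sqrt\eps\le\gamma/2$. Put $\rho=2\tau_j=(1-\eps)\tau_{j+1}$. Then $\rho\le2e^{\gamma/2}\le4$.

Given $u+\tau_jb=p$, the vector $\tau_jb$ is uniform on $L_p=\tau_jB\cap(p-P)$. Also
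$$h(\tau_jb\mid u+\tau_jb)=\log\Vol(\tau_jB)-\varphi(\tau_j)d.$$
Hence $\Vol L_p\ge e^{-\gamma d}\Vol(\tau_jB)$ for some $p$. As $L_p-L_p\subset K$, Lemma \ref{cover} gives $N(\tau_jB,tK)\le e^{d/t+\gamma d}$. Since $K'=K+4\tau_jB$, this proves part 1.

\medskip
{\it Step 2: a random pair.} Put
$$s=x+(1-\eps)u,\qquad n=(1-\eps)u+\rho b,\qquad z=x+n=s+\rho b.$$
Let $(y,u',b')$ be a conditionally independent copy of $(x,u,b)$ given $z$, and put $n'=z-y$. Then $y$ is uniform on $X$, and
\begin{equation}\label{w}
w:=y-x=n-n'=(1-\eps)(u-u')+\rho(b-b').
\end{equation}
Taking the scalar product with $w$ and using \eqref{width}, we get $|w|^2\le(1-\eps)|w|^2+2\rho|w|$. Thus
\begin{equation}\label{short}
|w|\le2\rho/\eps.
\end{equation}

We now show that $w$ is usually non-zero. The vector $s$ is uniform on a subset of $2P$ of volume $|X|(1-\eps)^d\Vol P\ge e^{-3\eps d}\Vol(2P)$. So its density is at most $e^{3\eps d}$ times that of $2u$. This relation is preserved by adding an independent vector, so Lemma \ref{dom} applies to $z$ and $z_0=2u+\rho b$. Let $A$ be the set it provides. By the choice of $\rho$,
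\begin{equation}\label{ent}
h(z_0)=h(u)+\big(\log2+\varphi(\tau_j)\big)d,\qquad h(n)=h(u)+\big(\log(1-\eps)+\varphi(\tau_{j+1})\big)d.
\end{equation}

Let $g$ be the density of $n$, and put $g_0=e^{-h(n)+2\sqrt\eps d}$. By (A) with $\lambda=-\sqrt\eps$, we have $\Pr[g(n)>g_0]\le e^{-\eps d}$. By conditional independence,
\begin{align*}
\Pr[x=y,\ z\in A,\ g(n)\le g_0]&=\int_A\ \sum_{a\in X:\ g(p-a)\le g_0}\frac{g(p-a)}{|X|}\,\Pr[y=a\mid z=p]\,dp\\
&\le\frac{g_0\Vol A}{|X|}\le e^{(-3\sqrt\eps+3\eps)d}\le e^{-\eps d},
\end{align*}
where we used \eqref{jump}, \eqref{ent} and $|X|\ge2^de^{-\eps d}$. Altogether,
\begin{equation}\label{distinct}
\Pr[w=0]\le3e^{-\eps d}<\tfrac14.
\end{equation}

\medskip
{\it Step 3: $y$ is nearly independent of the noise.} Rewrite \eqref{w} as
$$x-(1-\eps)u'=y-(1-\eps)u-\rho(b-b').$$
The bodies $a-(1-\eps)P$, $a\in X$, are disjoint, so $x$ is a function of $(y,u,b,b')$. Since $H(y)=H(x)$ and $x$ is independent of $(u,b)$, it follows that
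$$I(y;n)\le H(y)-H(y\mid u,b,b')\le H(x)-H(x\mid u,b,b')=I(x;b'\mid u,b).$$
By the definition of $b'$,
$$I(x;b'\mid u,b)\le I(x,u,b\,;b')=I(z;b')=I(z;b)=h(z)-h(s).$$
We have $h(s)\ge h(2u)-3\eps d$, while Lemma \ref{dom} and \eqref{ent} give $h(z)\le h(2u)+(\varphi(\tau_j)+4\sqrt\eps)d$. Therefore
\begin{equation}\label{swap}
I(y;n)\le\gamma d.
\end{equation}

\medskip
{\it Step 4: $w$ is short in the isotropic norm.} Let $T=\Cov(n)^{-1/2}$, so that $Z=T(n-\E n)$ is isotropic and log-concave. The vector $Tz$ may have a large variance, so we first reveal a little information about it. Put $\tilde z=\sqrt\gamma\,Tz+G$.

Lemma \ref{dom} applies to $\tilde z$ and $\sqrt\gamma\,Tz_0+G$. The covariance of the latter vector is at most $(1+5\gamma){\rm Id}$, because $\Cov(z_0)\le5\Cov(n)$. Gaussians maximize entropy for a given covariance, and so
\begin{equation}\label{reveal}
I(z;\tilde z)=h(\tilde z)-h(G)\le\tfrac d2\log(1+5\gamma)+4\sqrt\eps\,d\le3\gamma d.
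\end{equation}
By (B), $\E|Tz-\E[Tz\mid\tilde z]|^2\le6d$. Put $\zeta=\E[Tz\mid\tilde z]-T\E n$, which is a function of $\tilde z$. Then $Tx-\zeta=(Tz-\E[Tz\mid\tilde z])-Z$. Hence $\E|Tx-\zeta|^2\le16d$, and by symmetry $\E|Ty-\zeta|^2\le16d$.

Using \eqref{w} and the symmetry between $(x,n)$ and $(y,n')$, we obtain
\begin{equation}\label{second}
\E|Tw|^2=\E\langle Ty-Tx,\,Tn-Tn'\rangle=2\,\E\langle Ty-\zeta,Z\rangle-2\,\E\langle Tx-\zeta,Z\rangle.
\end{equation}
Given $z$, the vector $\tilde z$ is independent of $(x,y,n)$. Thus, by \eqref{swap} and \eqref{reveal},
$$I(Z;y,\tilde z)=I(n;y)+I(n;\tilde z\mid y)\le I(n;y)+I(z;\tilde z)\le4\gamma d.$$
Since $Ty-\zeta$ is a function of $(y,\tilde z)$, Lemma \ref{info} and the Cauchy--Schwarz inequality give
$$|\E\langle Ty-\zeta,Z\rangle|\le4\sqrt d\,\big(\E|\E[Z\mid y,\tilde z]|^2\big)^{1/2}\le C\gamma^{1/4}d.$$
The same bound holds with $x$ in place of $y$, as $I(n;x)=0$. So \eqref{second} yields $\E|Tw|^2\le C\eps^{1/12}d$, and by Markov's inequality
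\begin{equation}\label{markov}
\Pr\big[|Tw|>\eta^8\sqrt d\,\big]\le C\eps^{1/12-2/25}<\tfrac14.
\end{equation}

\medskip
Finally, let $Y$ be the set of points $a\in X$ for which there is a vector $w_a\ne0$ with
$$a+w_a\in X,\qquad|w_a|\le2\rho/\eps,\qquad|Tw_a|\le\eta^8\sqrt d,$$
and fix one such vector for each $a\in Y$. By \eqref{short}, \eqref{distinct} and \eqref{markov}, $\Pr[x\in Y]\ge\frac12$, that is, $|Y|\ge|X|/2$. Part 2 holds by definition. The vectors $w_a$ lie in $K\subset K'$, and $n$ takes values in $P+\rho B\subset K'$. Lemma \ref{net}, applied to $Z$ and $M=TK'$, now gives part 3.
\end{proof}

\end{document}
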